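\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\textsc{Moore}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A halving argument for the average complexity\\ of Moore's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bassino, David and Nicaud that
Moore's algorithm minimizes a uniformly random accessible deterministic
automaton with $n$ states in average time $\Oh(n\log n)$. A single
injection between sets of final states bounds the average number of
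iterations by $2\log_2 n+2$, for every alphabet. Unary automata show that
the factor $2$ is optimal.
\end{abstract}

\section{Introduction}
A regular language is recognized by many deterministic automata, and the
smallest one is obtained from any accessible one by merging the states that
no word separates. Moore's algorithm~\cite{Moore} finds these states by
refining a partition, each refinement taking one more word length into
account. It needs quadratic time in the worst case, whereas Hopcroft's more
elaborate algorithm~\cite{Hop} always runs in time $\Oh(n\log n)$. A survey
of these and other methods can be found in~\cite{BBCF}.

Bassino, David and Nicaud~\cite{BDN09,BDN12} proved that Moore's algorithm
also runs in time $\Oh(n\log n)$ on average. The proof in~\cite{BDN09} fixes
the transitions and draws the final states at random. It attaches a
dependency graph to each length and each quadruple of states, builds a large
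subgraph edge by edge, shows that this subgraph is acyclic, and counts the
colourings of its components. Together with the worst-case bound, this gives
at most $\lceil5\log_2n\rceil+1$ iterations on average. In the same model,
Trakhtenbrot and Barzdin'~\cite{TB}, and later Freund et al.~\cite{Freund},
had shown that with high probability words of logarithmic length separate
all inequivalent states. That approach first shows that the two paths
labelled by a shortest separating word visit many distinct states, and then
reveals, along these paths, which states are final.\footnote{This account
of~\cite{TB,Freund} is from memory. No proof below depends on it.}

In this paper we prove the theorem without examining the states along any
path. Suppose that, for some set of final states, two given states are first
separated at length $\ell$. Pulling this set back by one letter gives a set
$H$ for which they are first separated at length $\ell-1$. Symmetric
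difference with $H$ then shows that length $\ell-1$ eliminates at least half
of the sets that had not yet separated the two states. An induction and a
sum over the pairs of states finish the proof. No auxiliary graph or
automaton is built, and the worst-case bound is not used.

Fixing the transitions and taking a union bound over states are ideas of the
works cited above. The induction is a counting version, over the two-element
field, of the chain of subspaces classically used to bound the length of
separating words in weighted and probabilistic automata~\cite{Sch,Paz}. What
we contribute is to apply it to the sets of final states, which to our
knowledge had not been done for this problem.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:main} contains
the proof. The other results of~\cite{BDN09} also receive short proofs:
tightness for one letter, with the exact constant, in
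Section~\ref{sec:unary}, and the two extensions in Section~\ref{sec:ext}.
Section~\ref{sec:open} raises a question about larger alphabets.

\section{Preliminaries}\label{sec:def}
The material of this section is standard, and is included to keep the paper
self-contained.

\subsection{Finite automata}
A \emph{transition structure} $\T$ consists of an alphabet $A$ with $k\ge1$
letters, a set of states $Q=\{1,\dots,n\}$, an initial state $q_0$, and a map
$(s,a)\mapsto s\cdot a$ from $Q\times A$ to $Q$. Words act on states letter by
letter. The structure is \emph{accessible} if every state has the form
$q_0\cdot u$ with $u\in A^*$. An \emph{automaton} is a pair $\A=(\T,F)$, where
$F\subseteq Q$ is the set of final states. Automata are thus deterministic and
complete, except in Section~\ref{sec:incomplete}.

\subsection{Myhill-Nerode equivalence}
Fix $\T$. A word $u$ \emph{separates} two states $p$ and $q$ \emph{for} $F$ if
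exactly one of $p\cdot u$ and $q\cdot u$ lies in $F$. Let $d_{p,q}(F)$ be the
least length of such a word, or $\infty$ if there is none. We write $p\sim_i q$
if $d_{p,q}(F)>i$, and $p\sim q$ if $d_{p,q}(F)=\infty$. The relation $\sim$ is
the Myhill-Nerode equivalence. Looking at the first letter of a nonempty word,
we get
\begin{equation}\label{eq:rec}
p\sim_{i+1}q\iff p\sim_i q\ \text{ and }\ p\cdot a\sim_i q\cdot a
\text{ for all }a\in A.
\end{equation}

\subsection{Moore's state minimization algorithm}\label{sec:moore}
If $F=\emptyset$ or $F=Q$, the algorithm returns a one-state automaton.
Otherwise it starts from $\sim_0$, and its $i$-th iteration computes $\sim_i$
from $\sim_{i-1}$ by~\eqref{eq:rec}. It stops after the first iteration that
changes nothing. By~\eqref{eq:rec} the sequence $(\sim_i)$ is constant from
then on, so it has reached $\sim$, and the algorithm returns the quotient of
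$\A$ by $\sim$.

Let $\M(\A)$ be the number of iterations. The stopping rule says that, for
every $\ell\ge0$,
\begin{equation}\label{eq:stop}
\M(\T,F)>\ell\iff d_{p,q}(F)=\ell\text{ for some states }p\neq q.
\end{equation}
Indeed, both sides mean that $F\notin\{\emptyset,Q\}$ if $\ell=0$, and that
$\sim_\ell$ differs from $\sim_{\ell-1}$ if $\ell\ge1$.

An iteration groups the states according to the $k+1$ class numbers of a state
and of its successors, which takes time $\Theta(kn)$ with a radix sort. The
initialization and the quotient cost $\Oh(kn)$. For fixed $k$, the running
time is therefore $\Theta\big(n\,(\M(\A)+1)\big)$.

\subsection{Probabilistic model}\label{sec:model}
The input is uniformly distributed among the accessible automata with $n$
states over $A$. Every accessible transition structure gives exactly $2^n$ of
them. This is also true up to isomorphism, since an automorphism fixes every
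state $q_0\cdot u$. Hence, given $\T$, the set $F$ is a uniform random subset
of $Q$.

\section{Main result}\label{sec:main}
We now prove the main theorem of~\cite{BDN09}.

\begin{theorem}[Bassino, David and Nicaud]\label{th:main}
Fix $k\ge1$. On a uniformly random accessible, deterministic and complete
automaton with $n$ states and $k$ letters, Moore's algorithm runs in average
time $\Oh(n\log n)$.
\end{theorem}

In the next two statements, $\T$ is any fixed transition structure with $n$
states, and probabilities refer to a uniform random subset $F$ of $Q$.

\begin{lemma}\label{lem:half}
Let $p,q$ be two states, let $d=d_{p,q}$, and let $\ell\ge0$ be an integer. If
$d(G)=\ell$ for some $G\subseteq Q$, then $\Prob(d\ge\ell)\le2^{-\ell}$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. For $\ell\ge1$,
let $a$ be the last letter of a shortest word separating $p$ and $q$ for $G$,
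and put
\[
H=\{s\in Q\mid s\cdot a\in G\}.
\]
A word $v$ separates $p$ and $q$ for $H$ if and only if $va$ separates them for
$G$. Hence $d(H)=\ell-1$, and by induction
$\Prob(d\ge\ell-1)\le2^{-(\ell-1)}$.

By parity, a word separates $p$ and $q$ for the symmetric difference $F\sd H$
if and only if it does so for exactly one of $F$ and $H$. So the injective map
$F\mapsto F\sd H$ sends every set with $d\ge\ell$ to a set with $d=\ell-1$.
Therefore
\[
2\,\Prob(d\ge\ell)\le\Prob(d\ge\ell)+\Prob(d=\ell-1)
=\Prob(d\ge\ell-1)\le2^{-(\ell-1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
The average of $\M(\T,F)$ over all $F\subseteq Q$ is at most $2\log_2n+2$.
\end{proposition}

\begin{proof}
The event $d_{p,q}=\ell$ is either empty or, by Lemma~\ref{lem:half}, of
probability at most $2^{-\ell}$. There are fewer than $n^2/2$ pairs $\{p,q\}$,
so \eqref{eq:stop} gives $\Prob(\M>\ell)\le n^22^{-\ell-1}$. With
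$L=\lfloor2\log_2n\rfloor$, we obtain
\[
\E(\M)=\sum_{\ell\ge0}\Prob(\M>\ell)
\le L+1+\sum_{\ell>L}\frac{n^2}{2^{\ell+1}}
=L+1+\frac{n^2}{2^{L+1}}\le2\log_2n+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the main theorem]
Given $\T$, the set $F$ is uniform (Section~\ref{sec:model}). Averaging
Proposition~\ref{prop:main} over $\T$ shows that there are at most
$2\log_2n+2$ iterations on average, whatever the value of $k$. By
Section~\ref{sec:moore}, the average running time is $\Oh(n\log n)$.
\end{proof}

\section{Tight bound for unary automata}\label{sec:unary}
For one letter, the lower bound $\Omega(n\log n)$ is derived in~\cite{BDN09}
from the law of the longest run in a random word and from the proportion of
minimal unary automata. The usual second moment argument for the birthday
problem replaces both results, and matches the constant of
Proposition~\ref{prop:main}.

\begin{theorem}\label{th:unary}
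On a uniformly random accessible unary automaton with $n$ states, Moore's
algorithm performs $(2+o(1))\log_2n$ iterations on average. Its average running
time is thus $\Theta(n\log n)$.
\end{theorem}

\begin{proof}
Only the lower bound is left to prove. Fix an accessible structure over
$\{a\}$, and number its states so that $s\cdot a=s+1$ for $s<n$. Fix
$0<\varepsilon<1$, and let $\ell=\lfloor(2-\varepsilon)\log_2n\rfloor$ and
$r=\lfloor n/(\ell+1)\rfloor$. Choose $r$ disjoint blocks of $\ell+1$
consecutive states. On these blocks, the indicator function of $F$ spells $r$
independent uniform binary words.

Call two blocks \emph{twins} if their words differ in the last position and
nowhere else. The first states $p,q$ of twin blocks satisfy $d_{p,q}(F)=\ell$,
so by~\eqref{eq:stop} the existence of twins implies $\M>\ell$.

Two given blocks are twins with probability $2^{-\ell-1}$, even when the words
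of all blocks but one of these two are prescribed. These $\binom r2$ events are
therefore pairwise independent. So the number $X$ of pairs of twins has mean
\[
\mu=\binom r2\,2^{-\ell-1}=\Omega\big(n^{\varepsilon}/\log^2n\big)
\]
and variance at most $\mu$. Chebyshev's inequality gives
$\Prob(X=0)\le1/\mu=o(1)$. Hence $\E(\M)\ge(2-\varepsilon-o(1))\log_2n$,
uniformly over the structure, and $\varepsilon$ is arbitrarily small.
\end{proof}

\section{Extensions}\label{sec:ext}
Two variants of the model are outlined in~\cite{BDN09}. Both follow from
Section~\ref{sec:main}.

\subsection{Bernoulli distributions}
Let each state be final independently with a fixed probability $b\in(0,1)$, and
put $\rho=\max(b,1-b)$. Suppose that $d_{p,q}$ takes the value $\ell$. The
family $K=\{F\mid d_{p,q}(F)\ge\ell\}$ contains $\emptyset$ and is closed under
$\sd$, so it is a subspace of $\mathbb{F}_2^n$. By Lemma~\ref{lem:half}, its
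dimension is at most $n-\ell$.

We conclude by an argument of Odlyzko~\cite{Odl}. By Gaussian elimination,
there are $\ell$ coordinates which, on $K$, are functions of the other
$n-\ell$. Given the latter, each of the former takes its required value
independently with probability at most $\rho$, so $\Prob(K)\le\rho^\ell$. As
before, it follows that $\Prob(\M>\ell)\le n^2\rho^\ell$ for all $\ell$, and
\[
\E(\M)\le\lceil2\log_{1/\rho}n\rceil+\frac1{1-\rho}.
\]
The average running time is again $\Oh(n\log n)$.

\subsection{Incomplete automata}\label{sec:incomplete}
If some transitions are undefined, they are first redirected to a new,
non-final sink state. The set $F$ is then uniform among the subsets that avoid
the sink. Complementation exchanges these subsets with those that contain the
sink, and it changes no $d_{p,q}$, hence does not change $\M$. The average of
$\M$ is thus the same as over all subsets of the $n+1$ states, and it is at most
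$2\log_2(n+1)+2$ by Proposition~\ref{prop:main}.

\section{Open problem}\label{sec:open}
For $k\ge2$, the bound $\Oh(n\log\log n)$ conjectured in~\cite{BDN09} is now a
theorem. David~\cite{David} proved it for uniform complete automata, and
Bassino, David and Sportiello~\cite{BDS} obtained $\Theta(n\log\log n)$ for
accessible ones. Any proof must use the randomness of the transitions: if all
the letters act in the same way, the lower bound of Section~\ref{sec:unary}
applies. Lemma~\ref{lem:half} gains a factor $2$ for each word length. Is there
an equally short argument that, for random transitions, gains a factor $2$ for
a positive proportion of all the short words?

\begin{thebibliography}{99}

\bibitem{BDN09} F.~Bassino, J.~David and C.~Nicaud.
On the average complexity of Moore's state minimization algorithm.
In \emph{STACS 2009}, LIPIcs 3, 123--134. arXiv:0902.1048.

\bibitem{BDN12} F.~Bassino, J.~David and C.~Nicaud.
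Average case analysis of Moore's state minimization algorithm.
\emph{Algorithmica} 63 (2012), 509--531.

\bibitem{BDS} F.~Bassino, J.~David and A.~Sportiello.
Asymptotic enumeration of minimal automata.
In \emph{STACS 2012}, LIPIcs 14, 88--99. arXiv:1109.5683.

\bibitem{BBCF} J.~Berstel, L.~Boasson, O.~Carton and I.~Fagnot.
Minimization of automata. arXiv:1010.5318, 2010.

\bibitem{David} J.~David.
Average complexity of Moore's and Hopcroft's algorithms.
\emph{Theoret. Comput. Sci.} 417 (2012), 50--65.

\bibitem{Freund} Y.~Freund, M.~Kearns, D.~Ron, R.~Rubinfeld, R.~E.~Schapire and
L.~Sellie. Efficient learning of typical finite automata from random walks.
\emph{Inform. and Comput.} 138 (1997), 23--48.

\bibitem{Hop} J.~E.~Hopcroft.
An $n\log n$ algorithm for minimizing states in a finite automaton.
In \emph{Theory of Machines and Computations}, Academic Press, 1971, 189--196.

\bibitem{Moore} E.~F.~Moore.
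Gedanken-experiments on sequential machines.
In \emph{Automata Studies}, Princeton University Press, 1956, 129--153.

\bibitem{Odl} A.~M.~Odlyzko.
On subspaces spanned by random selections of $\pm1$ vectors.
\emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem{Paz} A.~Paz.
\emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{Sch} M.-P.~Sch\"utzenberger.
On the definition of a family of automata.
\emph{Information and Control} 4 (1961), 245--270.

\bibitem{TB} B.~A.~Trakhtenbrot and Ya.~M.~Barzdin'.
\emph{Finite Automata: Behavior and Synthesis}. North-Holland, 1973.

\end{thebibliography}
\end{document}
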